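\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The best constant in the spectral inequality for Hermite functions]
{The best constant in the spectral inequality for Hermite functions and
null-controllability of harmonic heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

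\begin{abstract}
For every measurable set $\omega\subset\R^n$ of positive measure and every
energy level $N$, we determine the order of the logarithm of the best constant
in the spectral inequality for Hermite functions, up to factors depending only
on the dimension. It is the size of the largest hole of $\omega$, holes being
detected by a capacity. This gives a necessary and sufficient condition for the
constant to be at most $e^{CN^a}$, $\frac12\le a\le1$. We then show that the
equation $\partial_t+(-\Delta+|x|^2)^s$, $\frac12<s\le1$, is null-controllable
in any time from sets that are thick with respect to a density
$o(|x|^{2s-1})$, and that this growth is optimal. In dimension one, we
characterize the measurable sets from which it is null-controllable in any time.
\end{abstract}
\maketitle

\section{Introduction}

One form of the uncertainty principle says that a function of low energy cannot
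be too small on a well distributed set. For band-limited functions this is the
Logvinenko--Sereda theorem, made quantitative by Kovrijkine \cite{Kov}. We study
its counterpart for the harmonic oscillator $\HH=-\Delta+|x|^2$ on $\R^n$. For
$N\ge1$, let $\E_N$ be the span of the Hermite functions $\Phi_\alpha$ with
$|\alpha|\le N$, and let $\pi_N$ be the orthogonal projection onto $\E_N$. The
largest eigenvalue of $\HH$ on $\E_N$ is
\[\lambda=2N+n.\]
We write $\|\cdot\|$ and $\|\cdot\|_\omega$ for the norms of $L^2(\R^n)$ and
$L^2(\omega)$. If $|\omega|>0$, there is a smallest constant
$C_N(\omega)\in[1,\infty)$ such that
\begin{equation}\label{spec}
\forall f\in\E_N,\qquad \|f\|\le C_N(\omega)\|f\|_\omega .
\end{equation}

Beauchard, Jaming and Pravda-Starov \cite{BJP} proved that
$\log C_N(\omega)=O(\sqrt N)$ for thick sets. Martin and Pravda-Starov
\cite[Theorem~2.1]{MPS} considered sets that are thick with respect to a
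density $\rho$, in the sense that
\begin{equation}\label{thick}
\forall x\in\R^n,\qquad |\omega\cap B(x,\rho(x))|\ge\gamma|B(x,\rho(x))| .
\end{equation}
They obtained $\log C_N(\omega)=O(N^{1-\eps/2})$ when $\rho$ is
$\frac12$-Lipschitz, bounded below, and $O(\langle x\rangle^{1-\eps})$ with
$0<\eps\le1$. Dicke, Seelmann and Veseli\'c \cite{DSV} removed the first two
assumptions and allowed $\gamma$ to decay with $x$. The most general bound of
this kind known to us is due to Alphonse and Seelmann \cite[Theorem~2.1]{AS}:
\begin{equation}\label{AS}
C_N(\omega)\le (K/\theta)^{K(1+L^2+L\sqrt\lambda)},\qquad
L=\sup_{|x|^2<2\lambda}\rho(x),\quad \theta=\inf_{|x|^2<2\lambda}\gamma(x),
\end{equation}
with $K=K(n)$. See \cite{MZ,ZZ} for other potentials.

These results are sufficient conditions, and for a given set they may be far
from the truth. Our main result (Theorem~\ref{main}) is an upper bound together
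with a matching lower bound, valid for all $\omega$ and all $N$. It replaces
the Lebesgue measure in \eqref{thick} by a capacity.

The inequality \eqref{spec} was introduced in order to control the equation
\begin{equation}\label{pde}
(\partial_t+\HH^s)y=\mathbf 1_\omega v,\qquad y|_{t=0}=y_0\in L^2(\R^n),
\qquad \tfrac12<s\le1 .
\end{equation}

\begin{definition}[Null-controllability]
Equation \eqref{pde} is null-controllable from $\omega$ in time $T>0$ if every
$y_0$ can be steered to $y(T)=0$ by some $v\in L^2((0,T)\times\R^n)$.
\end{definition}

By duality, this is equivalent to the observability estimate
\begin{equation}\label{obs}
\exists C>0,\ \forall g\in L^2(\R^n),\qquad
\|e^{-T\HH^s}g\|^2\le C\int_0^T\|e^{-t\HH^s}g\|_\omega^2\,dt .
\end{equation}
By \cite[Corollary~2.6]{MPS}, it holds for all $T$ under \eqref{thick} if
$\rho=O(\langle x\rangle^\delta)$ with $\delta<2s-1$. For $s=1$, it fails when
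$\omega$ lies in a half-space \cite{Mi08}. Still for $s=1$, Alphonse and
Seelmann \cite{AS} reached densities of order
$|x|(\log|x|)^{-1}(\log\log|x|)^{-\alpha}$ with $\alpha>2$, and asked whether
every sublinear density is admissible. Theorem~\ref{control} gives a positive
answer.

\section{Statements of the main results}

\subsection{Uncertainty principles for arbitrary measurable sets}
Let $\PP_m$ be the space of complex polynomials of degree at most $m$ in $n$
variables.

\begin{definition}[Capacity]
For an open ball $B\subset\R^n$ and $\eta>0$, set
\[
\cp_\eta(\omega;B)=\inf\Big(\frac{\sup_{(\omega\cap B)\setminus F}|p|}
{\sup_B|p|}\Big)^{1/m}\in[0,1],
\]
where the infimum is over all $m\ge1$, all $p\in\PP_m\setminus\{0\}$ and all
measurable $F$ with $|F|\le\eta|B|$, and where $\sup_\emptyset=0$.
\end{definition}

This is the capacity of pluripotential theory associated with Siciak's extremal
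function \cite{Si}, computed after the least favourable deletion of a set of
relative measure $\eta$. For $n=1$ it is, within a factor $4$, the infimum over
$F$ of the logarithmic capacity of $\overline{(\omega\cap B)\setminus F}$,
divided by $|B|$. It is non-increasing in $\eta$, and the Remez inequality
\eqref{remez} gives
\begin{equation}\label{capmeas}
\cp_\eta(\omega;B)\ge\frac1{4n}\Big(\frac{|\omega\cap B|}{|B|}-\eta\Big).
\end{equation}

\begin{definition}[Holes]
Fix $A\ge1$. For $|x|\le\sqrt\lambda$ and $r>0$, the size of $B(x,r)$ at level
$N$ is
\[
D=rw,\qquad\text{where } w=\big((\sqrt\lambda+r)^2-|x|^2\big)^{1/2}.
\]
This ball is a hole of $\omega$ at level $N$ if
\[\cp_{e^{-D}}(\omega;B(x,r))<e^{-A(1+D/N)}.\]
We denote by $\Theta_N(\omega)$ the supremum of the sizes of these holes, or
$0$ if there is none.
\end{definition}

The size is the radius multiplied by the local frequency $w$. It is of order
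$r\sqrt N$ in the bulk of the classically allowed region, $r^{3/2}N^{1/4}$ at
its edge, and $r^2$ when $r\ge\sqrt N$. For balls of size at most $N$, the
threshold on the capacity lies between two positive constants.

\begin{theorem}\label{main}
There is $A_n\ge1$, depending only on $n$, with the following property. For
each $A\ge A_n$ there is $K=K(n,A)$ such that, for every measurable
$\omega\subset\R^n$ of positive measure and every $N\ge1$,
\[
K^{-1}\big(1+\Theta_N(\omega)\big)\le 1+\log C_N(\omega)
\le K\big(1+\Theta_N(\omega)\big).
\]
\end{theorem}

From Section~\ref{seccor} on, we take $A=A_n$. For polynomial rates, the
theorem takes a form which no longer refers to $N$.

\begin{corollary}\label{cor}
Let $\frac12\le a\le1$ and $|\omega|>0$. The following are equivalent:
\begin{itemize}
\item[$(i)$] $\log C_N(\omega)=O(N^a)$;
\item[$(ii)$] there are $R>0$ and $0<\gamma<1$ such that
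\[
\forall x\in\R^n,\qquad
\cp_{\eta(x)}\big(\omega;B(x,R\langle x\rangle^{2a-1})\big)\ge\gamma,
\qquad\text{where }\eta(x)=\gamma^{\langle x\rangle^{2a}}.
\]
\end{itemize}
\end{corollary}

In view of \eqref{capmeas}, the case $a=1-\frac\eps2$ is the exact version of
\cite[Theorem~2.1]{MPS}. Condition $(ii)$ is much weaker than thickness.
Consider for instance
\[\omega_a=\{x\in\R:\operatorname{dist}(x^2,\mathbb Z)\le e^{-|x|^{2a}}\}.\]
For large $|x|$, the interval $B$ of centre $x$ and radius
$\rho=\frac12\langle x\rangle^{2a-1}$ contains $m\asymp|x|^{2a}$ components of
$\omega_a$. They have spacing $\asymp\rho/m$ and lengths at least
$\rho e^{-Cm}$. Delete any set of measure $\frac12\rho e^{-Cm}$, and spread the
mass $1/m$ uniformly on what remains of each component. The resulting measure
$\mu$ satisfies $\iint\log(\rho/|y-y'|)\,d\mu\,d\mu\le C$. This gives $(ii)$,
bounded $x$ being covered by \eqref{capmeas}. On the other hand,
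$B(\sqrt N,cN^{a-1/2})$ is a hole for small $c$ and large $N$, since all of
$\omega_a$ can be deleted from it. Thus $\log C_N(\omega_a)\asymp N^a$ for
large $N$. For this set, \eqref{AS} gives nothing better than
$\log C_N(\omega_a)=O(N)$, even when $a=\frac12$.

\subsection{Null-controllability of fractional harmonic heat equations}
Consider the condition
\begin{equation}\label{nec}
\forall\delta>0,\ \exists R>0,\ \forall |x|\ge R,\qquad
|\omega\cap B(x,\delta|x|^{2s-1})|\ge e^{-\delta|x|^{2s}} .
\end{equation}

\begin{theorem}\label{control}
Let $\frac12<s\le1$, and let $\omega\subset\R^n$ have positive measure.
\begin{itemize}
\item[$(i)$] If $\Theta_N(\omega)=o(N^s)$, or equivalently
$\log C_N(\omega)=o(N^s)$, then \eqref{pde} is null-controllable from $\omega$
in every positive time.
\item[$(ii)$] If \eqref{pde} is null-controllable from $\omega$ in every
positive time, then \eqref{nec} holds.
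\item[$(iii)$] If $n=1$, then \eqref{nec} is also sufficient for
null-controllability in every positive time.
\item[$(iv)$] If $n\ge2$ and $s=1$, there is an open set satisfying \eqref{nec}
from which \eqref{pde} is not null-controllable in any time.
\end{itemize}
\end{theorem}

By \eqref{AS}, assertion $(i)$ applies whenever \eqref{thick} holds with a
constant $\gamma>0$ and a locally bounded $\rho(x)=o(|x|^{2s-1})$. By $(ii)$,
the $o$ cannot be replaced by $O$. For $n\ge2$ we do not obtain a
characterization of all control sets, and $(iv)$ shows that the one-dimensional
answer does not extend.

\subsection{Related ideas and outline of the work}
Describing a spectral quantity by the largest ball in which a set has small
capacity is modelled on Maz'ya and Shubin \cite{MS}. Deleting a small set
before computing a capacity is a quantitative form of Ullman's minimal carrier
capacity, see \cite{ST}. Sufficient conditions for spectral inequalities of
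Laplace-type operators in terms of Hausdorff contents or Newtonian capacities
are given in \cite{HWW,Mu,Xie}. Our upper bound combines Taylor expansions with
polynomial inequalities, as in \cite{BJP,Kov,MPS}. The lower bound uses
Demailly's way of approximating plurisubharmonic functions \cite{De}. The proof
of observability is a spatially weighted variant of the telescoping arguments
of \cite{AEWZ,Mi10}.

Theorem~\ref{main} and Corollary~\ref{cor} are proved in
Section~\ref{secmain}, and Theorem~\ref{control} in Section~\ref{seccontrol}.
The appendix contains the estimates on polynomials and on Mehler's kernel.
Unless otherwise stated, $C$ and $c$ are positive constants that may change
from line to line and depend only on $n$, and on $s$ when it is present.

\section{Proof of Theorem~\ref{main}}\label{secmain}

\subsection{Step 1. The upper bound}
Let $f\in\E_N$ and $D=\max(2\Theta_N(\omega),D_0)$, where $D_0=D_0(n)\ge1$ is
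fixed below. We may assume that $D<\infty$. No ball of size at least $D$ is a
hole. We must show that $\|f\|\le e^{KD}\|f\|_\omega$. Since
$\langle\HH f,f\rangle\le\lambda\|f\|^2$, we have
\begin{equation}\label{half}
\|f\|^2\le2\|f\|_{B(0,\sqrt{2\lambda})}^2 .
\end{equation}

\emph{Case $D\ge N$.} Let $B=B(0,r)$ with $r^2=(2n+4)D\ge2\lambda$. Its size
$D'$ lies in $[r^2,2r^2]$, so it is not a hole. Write $f=pe^{-|x|^2/2}$ with
$p\in\PP_N$. By \eqref{half} and Lemma~\ref{local},
\[
\|f\|\le\sqrt2|B|^{1/2}\sup_B|p|
\le\sqrt2\,e^{A(N+D')+D'/2+r^2/2}\|f\|_\omega\le e^{KD}\|f\|_\omega .
\]

\emph{Case $D<N$.} For $|x|\le\sqrt\lambda$, let $B_x=B(x,r(x))$ be the ball of
size $D$ centred at $x$. Then $\cp_{e^{-D}}(\omega;B_x)\ge\kappa:=e^{-2A}$.
We have $w\ge r$ and $w^2\ge2r\sqrt\lambda$, and in particular
$r\le\sqrt D\le\sqrt\lambda$. Differentiating $r^2w^2=D^2$ gives
\[
0\le\frac{dr}{d|x|}=\frac{r|x|}{w^2+r(\sqrt\lambda+r)}\le\frac13 .
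\]
Hence two balls $B_x$ that intersect have radii within a factor $2$. It follows
that $\int\mathbf 1_{B_x}(y)|B_x|^{-1}dx\le4^n$ for every $y$, and so
\begin{equation}\label{overlap}
\int_{|x|\le\sqrt\lambda}|B_x|^{-1}\|f\|^2_{\omega\cap B_x}\,dx
\le4^n\|f\|_\omega^2 .
\end{equation}

Set $P=\lambda-\HH$, which is non-negative on $\E_N$, and let $\MM$ be the
Hardy--Littlewood maximal operator. We claim that
\begin{equation}\label{mass}
\|f\|^2\le C\int_{|x|\le\sqrt\lambda}\sup_{B_x}|f|^2\,dx .
\end{equation}
Let $r_*$ be the value of $r$ for $|x|=\sqrt\lambda$, so that
$D^2\le3r_*^3\sqrt\lambda$. If $|y|\ge\sqrt\lambda+r_*/3$, then
$|y|^2-\lambda\ge cD^{2/3}\lambda^{1/3}$. Apply \eqref{meh1} to
$f=e^{tP}(e^{-tP}f)$, with $t=\lambda^{-1/3}/4$ and $\varrho=0$. For such $y$
we obtain
\[
|f(y)|\le Ce^{-\frac t2(|y|^2-\lambda)}\MM(e^{-tP}f)(y)
\le Ce^{-cD^{2/3}}\MM(e^{-tP}f)(y).
\]
If $D_0$ is large, this region therefore carries at most half of $\|f\|^2$. If
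$\sqrt\lambda<|y|<\sqrt\lambda+r_*/3$, then $y\in B_x$ for
$x=y-r_*y/(3|y|)$. The map $y\mapsto x$ is injective, takes its values in
$B(0,\sqrt\lambda)$, and has Jacobian at least $(2/3)^{n-1}$. Finally, $y\in B_y$
for $|y|\le\sqrt\lambda$. This proves \eqref{mass}.

We next bound $f$ in the complex domain. On $\E_N$, put
$Q_t=e^{-tP}-e^{-2tP}$. Then
\[
f=e^{tP}f-e^{2tP}Q_tf,\qquad \sum_{t\in2^{\mathbb Z}}\|Q_tf\|^2\le\|f\|^2,
\]
the inequality holding because the numbers $e^{-t\nu}-e^{-2t\nu}$, for
$\nu\ge0$, are non-negative and telescope. Define
\[G^2=(\MM f)^2+\sum_{t\in2^{\mathbb Z}}(\MM Q_tf)^2,\]
so that $\|G\|\le C\|f\|$. Given $x$, choose $t\in2^{\mathbb Z}$ with
$r/(4w)<t\le r/(2w)$. For $t'\in\{t,2t\}$ we have
\[
t'\le1,\qquad t'(\lambda-|x|^2)\le D,\qquad t'^3|x|^2\le D/4,\qquad
r^2/t'\le4D .
\]
Thus \eqref{meh1} yields, for every $M\ge2$,
\[\sup_{|z-x|\le Mr(x)}|f(z)|\le Ce^{9M^2D}G(x).\]
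Apply Lemma~\ref{local} on $B_x$ with $M=e/\kappa$, and take the $L^2$ norm in
$x$. By \eqref{overlap} and \eqref{mass},
\[
\|f\|\le C\kappa^{-k}e^{D/2}\|f\|_\omega+Ce^{9M^2D-k}\|f\|,\qquad k\ge1 .
\]
Choosing $k=\lceil9M^2D+\log(2C)\rceil$ proves the upper bound.

\subsection{Step 2. Lowering the degree}
A hole is detected by a polynomial of unknown degree. The next lemma replaces
it by a polynomial of any prescribed degree.

\begin{lemma}\label{degree}
There are $a_0,c_0>0$, depending only on $n$, such that the following holds. If
$a\ge a_0$ and $\cp_\eta(\omega;B)<e^{-a}$, then for every $d\ge1$ there is
$q\in\PP_d\setminus\{0\}$ with
\[
\|q\|_{\omega\cap B}\le(\eta^{1/2}+e^{-c_0ad})\,|B|^{1/2}\sup_B|q| .
\]
\end{lemma}

\begin{proof}
We may assume that $B=B(0,1)$. There are a set $F$ with $|F|\le\eta|B|$ and
$p\in\PP_m$ such that the plurisubharmonic function $u=\frac1m\log|p|$
satisfies $\sup_Bu=0$, and $u\le-a$ on $(\omega\cap B)\setminus F$. By
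\eqref{growth}, $u(z)\le\log^+|z|+C$. Choose $y_0\in\overline B$ with
$u(y_0)=0$, and set $R=e^{a/(8n)}$ and $\eps=R^{-d}$.

Let $u_0=u$ and $u_j(z)=\sup_{|\zeta|\le\eps}u_{j-1}(z+\zeta e_j)$ for
$1\le j\le n$. Then $u_n(z)$ is the supremum of $u$ on the polydisc of centre
$z$ and radius $\eps$. We claim that
\begin{equation}\label{L1}
\int_{[-1,1]^n}(u_n-u)\,dy\le C\sqrt\eps .
\end{equation}
Fix the real coordinates other than $y_j$, outside a null set. As a function of
$y_j\in\C$, $u_{j-1}$ is subharmonic, not identically $-\infty$, and at most
$\log^+|y_j|+O(1)$. Its Riesz measure $\nu$ therefore has mass at most $1$. By
the Hadamard representation \cite[Chapter~4]{HK}, the difference of its values
at $\zeta'$ and $\zeta$ is $\int\log(|\zeta'-\xi|/|\zeta-\xi|)\,d\nu(\xi)$.
Hence, almost everywhere,
\[
u_j(y)-u_{j-1}(y)\le\int\log\Big(1+\frac\eps{|y_j-\xi|}\Big)d\nu(\xi)
\le\sqrt\eps\int\frac{d\nu(\xi)}{|y_j-\xi|^{1/2}} .
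\]
The integral of the right-hand side over $y_j\in[-1,1]$ is at most
$4\sqrt\eps$, which proves \eqref{L1}. In particular, the set
$F'=\{y\in B:u_n(y)>u(y)+1\}$ has measure at most $C\sqrt\eps$.

We use the Ohsawa--Takegoshi theorem \cite{OT} in the following form, see
\cite[\S3]{De}. If $\varphi$ is plurisubharmonic on
$\Omega=\{z\in\C^n:|z|<2R\}$ and $\varphi(y_0)=0$, there is a holomorphic $g$
on $\Omega$ with $g(y_0)=1$ and $\int_\Omega|g|^2e^{-\varphi}\le CR^{2n}$. Take
$\varphi=d\cdot u$. The mean value inequality for $|g|^2$, on balls of radius
$R$ and on polydiscs of radius $\eps$, gives $\sup_{|z|\le R}|g|^2\le C(CR)^d$
and
\[
|g(y)|^2\le C(R/\eps)^{2n}e^{d\,u_n(y)}\le Ce^{ad/2+d-ad},\qquad
y\in(\omega\cap B)\setminus(F\cup F').
\]
Let $q\in\PP_d$ be the Taylor polynomial of $g$ at $0$. By Cauchy's estimates,
$|g-q|\le C(C/R)^{d/2}$ on $\overline B$. If $a_0$ is large, it follows that
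$\sup_B|q|\ge\frac12$ and that $|q|\le e^{-cad}$ on
$(\omega\cap B)\setminus(F\cup F')$. On $F\cup F'$ we bound $|q|$ by
$\sup_B|q|$. Since $|F'|\le Ce^{-ad/(16n)}$, the lemma follows.
\end{proof}

\subsection{Step 3. The lower bound}
Let $B=B(x,r)$ be a hole of size $D=rw$, with $A\ge A_n\ge a_0$. As
$C_N(\omega)\ge1$, it suffices to show that $\log C_N(\omega)\ge cD-C$ for
large $D$. Set $a=A(1+D/N)$.

Let $d\ge1$, $|x_0-x|\le r/2$ and $0<\theta\le(40n)^{-1/2}$ be parameters. With
$q$ given by Lemma~\ref{degree} for $\eta=e^{-D}$, define
\[
f(y)=q(y)e^{-|y-x_0|^2/(2\sigma^2)},\qquad \sigma=\frac{\theta r}{2\sqrt d}.
\]
As a function of $Y=(y-x_0)/\sigma$, $f$ belongs to $\E_d$. The Gaussian factor
is at least $e^{-d/2}$ on $B(x_0,\theta r/2)$, so \eqref{remez2} gives
$|B|^{1/2}\sup_B|q|\le(C/\theta)^{2nd}\|f\|$. Outside $B$ we have
$|Y|\ge\sqrt d/\theta$, and \eqref{tail} applies. Therefore
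\begin{equation}\label{test}
\|f\|_\omega\le\Big[(C/\theta)^{2nd}\big(e^{-D/2}+e^{-c_0ad}\big)
+e^{-d/(40n\theta^2)}\Big]\|f\| .
\end{equation}

\emph{Case $r\ge\Lambda\sqrt\lambda$}, where $\Lambda=\Lambda(n)\ge2$ is large.
Here $r^2\le D\le2r^2$. Take $x_0=0$, $d=N$ and $\theta=2\sqrt N/r\le2/\Lambda$.
Then $\sigma=1$, so that $f\in\E_N$. Moreover,
\[
ad\ge D,\qquad d/\theta^2\ge D/8,\qquad
(C/\theta)^{2nd}\le\exp\big(nD\theta^2\log(C/\theta)\big).
\]
For $\Lambda$ large, independently of $A\ge1$, \eqref{test} gives
$\|f\|_\omega\le3e^{-cD}\|f\|$, as required.

\emph{Case $r<\Lambda\sqrt\lambda$.} Take $x_0=(1-\beta)x$, where
$\beta=r/(2\Lambda\sqrt\lambda)<\frac12$. Then
\[
\lambda-|x_0|^2\ge(1-\beta)(\lambda-|x|^2)+\beta\lambda\ge cw^2 .
\]
In the variable $Y$, we have
$\HH-|x_0|^2=-\sigma^{-2}\Delta_Y+2\sigma x_0\cdot Y+\sigma^2|Y|^2$. By
Lemma~\ref{ladder}, for $l\le3d$ this operator maps $\E_l$ into $\E_{l+2}$ with
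norm at most
\[
C\big(d\sigma^{-2}+\sigma\sqrt{\lambda d}+\sigma^2d\big)
\le C\Big(\frac{d^2}{\theta^2D^2}+\theta\Big)w^2 .
\]
Fix $\theta=\theta(n)$ so small that this is at most $e^{-1}(\lambda-|x_0|^2)$
whenever $d\le\theta^2D$. Applying the operator $d$ times, and using that
$\HH\ge\lambda$ on $\E_N^\perp$, we get
\[
\|(1-\pi_N)f\|\le(\lambda-|x_0|^2)^{-d}\|(\HH-|x_0|^2)^df\|\le e^{-d}\|f\| .
\]
Now choose $A_n$ large and $0<\epsilon\le\theta^2$ small, so that
$(C/\theta)^{2n}\max(e^{-c_0A_n},e^{-1/(2\epsilon)})\le e^{-1}$, where $C$ is
the constant in \eqref{test}. Take $d=\lfloor\epsilon D\rfloor$. Then
\eqref{test} gives $\|f\|_\omega\le3e^{-d}\|f\|$. Hence
$\|\pi_Nf\|_\omega\le4e^{-d}\|f\|\le8e^{-d}\|\pi_Nf\|$, and
$C_N(\omega)\ge e^d/8$. Theorem~\ref{main} is proved.

\subsection{Proof of Corollary~\ref{cor}}\label{seccor}
In this paragraph, constants may depend on $\omega$, $R$ and $\gamma$.

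Assume $(i)$, so that $\Theta_N(\omega)=O(N^a)$. Given $x$, take
$N=\lceil\langle x\rangle^2\rceil$. The size $D$ of
$B(x,R\langle x\rangle^{2a-1})$ satisfies
$R\langle x\rangle^{2a}\le D\le C\langle x\rangle^{2a}\le CN$. If $R$ is large,
independently of $x$, this ball is not a hole. This gives $(ii)$ for a small
$\gamma$.

Assume $(ii)$, and let $f\in\E_N$. By \eqref{half}, there is $x$ with
$|x|^2\le2\lambda$ and $\|f\|\le C\lambda^{n/4}|f(x)|$. The ball in $(ii)$ has
radius $r\le CN^{a-1/2}$. Let $M=e/\gamma$ and $t=N^{a-1}$. Applying
\eqref{meh1} to $f=e^{tP}(e^{-tP}f)$ gives
$\sup_{|z-x|\le Mr}|f|\le e^{CN^a}\|f\|$. By Lemma~\ref{local},
\[\|f\|\le e^{CN^a}\big(\gamma^{-k}\|f\|_\omega+e^{-k}\|f\|\big),\qquad k\ge1 .\]
Taking $k=\lceil CN^a\rceil+1$ proves $(i)$. \qed

\section{Proof of Theorem~\ref{control}}\label{seccontrol}

We first prove $(i)$ and $(iii)$ together. It suffices to establish \eqref{obs}
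in time $6T$ for each $0<T\le\frac1{10}$. Let $g$ be a finite combination of
Hermite functions, and set
\[u(t)=e^{-t\HH^s}g,\qquad \OO=\|u\|_{L^2((0,6T)\times\omega)}.\]
The function $u$ is entire in $(t,x)$, and bounded on $[0,T]\times\R^n$.

\subsection{Step 1. A weighted norm}
Let $\alpha=1/(2s-1)$. Let $\alpha'=\alpha/(1-s)$ if $s<1$, and $\alpha'=1$ if
$s=1$. For parameters $b_0\ge1$ and $0<\eps\le1$, define
\[
b(t,x)=b_0t^{-\alpha'}+\eps t^{-\alpha}|x|^{2s},\qquad
\mm=\sup_{0<t\le T,\ x\in\R^n}e^{-b(t,x)}|u(t,x)|<\infty .
\]
Let $S(t,x,\varrho)$ be the supremum of $|u(t',z)|$ over all complex $t',z$
with $|t'-t|\le t/10$ and $|z-x|\le\varrho$. If $\eps$ is small, there is
$C_0=C_0(n,s)$ such that
\begin{equation}\label{S}
S(t,x,\varrho)\le\exp\big(C_0(\varrho^{2s}/t)^\alpha+C_0b(t,x)\big)\,\mm,
\qquad 0<t\le10T,\quad\varrho\ge1 .
\end{equation}
To see this, write $u(t')=e^{-\vartheta\HH^s}u(t/10)$ with
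$\vartheta=t'-t/10$. Then $0.8\,t\le|\vartheta|\le t$ and
$|\arg\vartheta|\le\pi/8$. With the notation of Lemma~\ref{frac},
\[
b(t/10,y)\le Cb(t,x)+C\eps t^{-\alpha}|x-y|^{2s}
\le Cb(t,x)+\tfrac12c_\vartheta|x-y|^2 .
\]
The last step uses Young's inequality if $s<1$, and the smallness of $\eps$ if
$s=1$. Integrating the bound of Lemma~\ref{frac} against
$\mm\,e^{b(t/10,y)}$ gives \eqref{S}.

By \eqref{tail}, we have
$\|e^{\eps'|x|^{2s}}h\|\le Ce^{C\eps'd^s}\|h\|$ for $h\in\E_d$, $d\ge1$ and
$\eps'\le1/(80n)$. Summing over the energy levels shows that
$e^{\eps'|x|^{2s}}e^{-T\HH^s}$ is bounded on $L^2$ for small $\eps'$, and so is
its adjoint. We fix $\eps$ so small that this applies to
$\eps'=2\eps T^{-\alpha}$. Then
\begin{equation}\label{final}
\|u(2T)\|\le C(T,b_0)\,\mm .
\end{equation}

We shall observe $u$ on balls of radius $\rho=R+\delta|x|^{2s-1}$, where
$R\ge1$ and $0<\delta\le1$. Put
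\[\Xi=\rho(|x|+\rho)+(\rho^{2s}/t)^\alpha .\]
Note that $\rho^2\le\rho^{2s\alpha}\le C(R^{2s\alpha}+\delta^{2s\alpha}|x|^{2s})$
and $\rho|x|\le2\delta|x|^{2s}+C(R,\delta)$. Hence, given $\varsigma>0$, we can
choose first $\delta$ small, then $R$ as large as we wish, and finally $b_0$
large, so that
\begin{equation}\label{small}
\max(\rho,1/t)\le\Xi\le\varsigma\,b(t,x),\qquad 0<t\le1,\quad x\in\R^n .
\end{equation}
Below, $\varsigma$ is taken small in terms of $n$ and $s$ only. We fix
$0<t\le T$ and $x$, and write $b=b(t,x)$. Our aim is to prove that
\begin{equation}\label{aim}
|u(t,x)|\le e^b\big(\OO+C_T\|u(3T)\|\big)+\mm ,
\end{equation}
with $C_T$ independent of $t$, $x$ and $g$.

\subsection{Step 2. Analyticity in time}
Let $L,\beta\ge1$ and $t\le t_1\le5T$. Let $\phi$ be an entire function,
bounded by $S$ on the disc $|t'-t_1|\le t_1/10$, such that
\begin{equation}\label{hyp}
|\phi(t')|\le e^\beta\|u(t')\|_\omega+e^{-L\beta}S
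\quad\text{for all real $t'$ in this disc.}
\end{equation}
Let $h=e^{-L}t_1/10$. On the disc $|t'-t_1|\le h$, the function $\phi$ differs
by at most $e^{-L\beta}S$ from its Taylor polynomial of degree
$\lceil\beta\rceil$. Applying \eqref{remez2} and \eqref{growth} to this
polynomial on $(t_1-h,t_1+h)$, we find that
$|\phi|\le e^{C_1\beta}(h^{-1/2}\OO+e^{-L\beta}S)$ on that disc, where
$C_1\ge1$ is an absolute constant.

We now fix
\[L=4C_1(C_0+2),\qquad \beta=b/(4C_1).\]
By \eqref{small}, $\beta$ is large and $h^{-1/2}\le e^{b/4}$. Thus, if
\eqref{hyp} holds with some $S\le e^{(C_0+1)b}\mm$, then
\begin{equation}\label{disc}
|\phi(t')|\le e^{b/2}\OO+e^{-b/2}\mm\qquad\text{for }|t'-t_1|\le e^{-L}t_1/10 .
\end{equation}

\subsection{Step 3. Proof of \eqref{aim} under the hypothesis of $(i)$}
Let $N=\lceil|x|^2+\rho^2\rceil\ge R^2$. The size $D$ of $B=B(x,\rho)$ at level
$N$ satisfies $\rho\sqrt N\le D\le C\rho\sqrt N\le CN$. Also
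$N^{s-1/2}\le4\rho/\delta$. If $R$ is large, we therefore have
$\Theta_N(\omega)<\delta N^s/4\le D$, and $B$ is not a hole. Hence
$\cp_\eta(\omega;B)\ge\kappa$ with $\eta=e^{-C\Xi}$, where
$\kappa\in(0,1)$ depends only on $n$.

Apply Lemma~\ref{local} to $u(t',\cdot)$, with
$k=\lceil\beta/(4\log(1/\kappa))\rceil$ and with $M=M(n,s)$ so large that
$2(\kappa M)^{-k}\le e^{-L\beta}$. By \eqref{small}, both $\kappa^{-k}$ and
$(\eta|B|)^{-1/2}$ are at most $e^{\beta/2}$. So \eqref{hyp} holds for
$\phi=u(\cdot,x)$, $t_1=t$ and $S=S(t,x,M\rho)$. By \eqref{S} and
\eqref{small}, $S\le e^{(C_0+1)b}\mm$. Now \eqref{disc} gives \eqref{aim}.

\subsection{Step 4. Proof of \eqref{aim} under the hypothesis of $(iii)$}
Here $n=1$. We first recover the Cauchy data of $u$ at one point, and then
solve the equation in the $x$ direction.

By \eqref{nec}, if $R$ is large then $|\omega\cap B(x,\rho)|\ge e^{-\Xi}$ for
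all $x$. Let $\ell=e^{-\beta/4}$. By the pigeonhole principle, there is an
interval $J=B(y_0,\ell)$ with $|y_0-x|\le\rho$ and
$|\omega\cap J|\ge\gamma|J|$, where $\gamma=e^{-\Xi}/(4\rho)\ge e^{-3\Xi}$. By
\eqref{capmeas}, $\cp_{\gamma/2}(\omega;J)\ge\kappa:=\gamma/8$. Set
\[
k=\lceil4L\rceil+2,\qquad S=\sup_{t\le t_1\le5T}S(t_1,x,\rho+1)
\le e^{(C_0+1)b}\mm ,
\]
where we used \eqref{S}, \eqref{small} and $b(t_1,x)\le b$.

Let $t'$ be real, with $|t'-t_1|\le t_1/10$ for some $t_1\in[t,5T]$. Let $p$ be
the Taylor polynomial of degree $k$ of $u(t',\cdot)$ at $y_0$. Bernstein's
inequality gives $|p'(y_0)|\le k\ell^{-1}\sup_J|p|$. Using Lemma~\ref{local} on
$J$ with $M=1/\ell$, we obtain
\begin{align*}
|u(t',y_0)|+|\partial_xu(t',y_0)|
&\le6k\ell^{-1}\kappa^{-k}\big((\gamma\ell)^{-1/2}\|u(t')\|_\omega+\ell^kS\big)\\
&\le\ell^{-5/2}\|u(t')\|_\omega+\ell^{k-2}S,
\end{align*}
because $6k\kappa^{-k}\gamma^{-1/2}\le e^{C\Xi}\le1/\ell$. So
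$\phi_0=u(\cdot,y_0)$ and $\phi_1=\partial_xu(\cdot,y_0)$ satisfy \eqref{hyp}.
They are bounded by $S$ on the complex discs, by Cauchy's estimate in the case
of $\phi_1$. Hence \eqref{disc} holds for both. For $\re t'\ge4T$, both are
bounded by $C\|\HH u(t')\|\le C_T\|u(3T)\|$, by the Sobolev embedding.
Consequently, for all $t_1\ge t$ and $|t'-t_1|\le e^{-L}t_1/10$,
\[
|\phi_j(t')|\le\mathcal A:=e^{b/2}\OO+e^{-b/2}\mm+C_T\|u(3T)\|,\qquad j=0,1 .
\]

Let $l\ge1$ be an integer, $m=\lceil l/s\rceil+1$ and $\xi=m-l/s\in[1,2)$. On
each eigenfunction of $\HH$ one checks that
\[
(\partial_x^j\HH^lu)(t,y_0)=\frac{(-1)^m}{\Gamma(\xi)}\int_t^\infty
(t_1-t)^{\xi-1}\phi_j^{(m)}(t_1)\,dt_1 .
\]
Cauchy's estimates give $|\phi_j^{(m)}(t_1)|\le m!\,(10e^L/t_1)^m\mathcal A$.
Therefore
\begin{equation}\label{powers}
|(\partial_x^j\HH^lu)(t,y_0)|\le(Cl/t)^{l/s}\mathcal A .
\end{equation}
For $\nu\in\C$, let $v_0$ and $v_1$ be the solutions of $v''=(y^2-\nu)v$ with
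Cauchy data $(1,0)$ and $(0,1)$ at $y_0$. By Picard iteration, $v_j(x)$ is an
entire function $\sum_lc_{j,l}\nu^l$ of $\nu$, bounded by
$(1+\rho)\exp(\rho(|x|+\rho+|\nu|^{1/2}))$. Hence $|c_{j,0}|\le e^{C\Xi}$, and
$|c_{j,l}|\le e^{C\Xi}(e\rho/2l)^{2l}$ for $l\ge1$. Expanding $u(t)$ in
eigenfunctions gives
\[u(t,x)=\sum_{j=0,1}\sum_{l\ge0}c_{j,l}\,(\partial_x^j\HH^lu)(t,y_0).\]
As $2-1/s>0$, we deduce from \eqref{powers} that
\[
|u(t,x)|\le e^{C\Xi}\Big(1+\sum_{l\ge1}
\Big(\frac{C\rho^2t^{-1/s}}{l^{2-1/s}}\Big)^l\Big)\mathcal A
\le e^{C\Xi+C(\rho^{2s}/t)^\alpha}\mathcal A\le e^{b/2}\mathcal A .
\]
This proves \eqref{aim}.

\subsection{Step 5. End of the proof of $(i)$ and $(iii)$}
Divide \eqref{aim} by $e^b$ and take the supremum over $(t,x)$. Since $b\ge1$,
we get $\mm\le\OO+C_T\|u(3T)\|+e^{-1}\mm$. By \eqref{final} and density, there
is a constant $C'$ such that, for all $g\in L^2(\R^n)$,
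\begin{equation}\label{weak}
\|u(2T)\|\le C'\big(\OO+\|u(3T)\|\big).
\end{equation}
The last term is removed by the usual compactness argument. Suppose that
solutions $u_k$ satisfy $\|u_k(2T)\|=1$ and $\OO_k\to0$. We may assume that
$u_k(2T)$ converges weakly to some $v$. For $t>0$ the operator $e^{-t\HH^s}$ is
compact, so $u_k(2T+t)\to e^{-t\HH^s}v$ in $L^2$. By \eqref{weak}, $v\ne0$. By
Fatou's lemma, $e^{-t\HH^s}v$ vanishes almost everywhere on $\omega$ for some
$t\in(0,4T)$. This function is entire by Lemma~\ref{frac}, and $|\omega|>0$.
Hence $v=0$, a contradiction. Thus $\|u(6T)\|\le\|u(2T)\|\le C''\OO$, which is
\eqref{obs}.

\subsection{Proof of $(ii)$}
Fix $\chi\in C_c^\infty(B(0,1))$ with $\|\chi\|=1$. Let $g=\chi(\cdot-x)$ and
$B=B(x,\delta|x|^{2s-1})$, with $|x|$ large. Since
$\langle\HH g,g\rangle\le(|x|+C)^2$, Jensen's inequality gives
$\|e^{-T\HH^s}g\|^2\ge e^{-2T(|x|+C)^{2s}}$. By \eqref{meh3}, uniformly in
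$\tau>0$,
\[
\|e^{-\tau\HH}g\|_{L^\infty}\le C,\qquad
\|e^{-\tau\HH}g\|_{\R^n\setminus B}\le Ce^{-\delta|x|^{2s}/8}.
\]
By \eqref{sub}, the same bounds hold for $e^{-t\HH^s}g$. The estimate
\eqref{obs} in time $T=\delta/10$ therefore gives
\[
e^{-\frac\delta5(|x|+C)^{2s}}\le
C_{\delta,\omega}\big(|\omega\cap B|+e^{-\delta|x|^{2s}/4}\big),
\]
and \eqref{nec} follows.

\subsection{Proof of $(iv)$}
Choose points $y_k$ such that every $x$ of large norm lies within distance
$|x|/\log|x|$ of one of them, and such that $B(0,R)$ contains
$O(\log^{n+1}R)$ of them. The set $\omega=\bigcup_kB(y_k,e^{-|y_k|^{3/2}})$ has
finite measure and satisfies \eqref{nec} with $s=1$.

For $N/2\le l\le N$ with $N-l$ even, the Laguerre functions
\[(x_1+ix_2)^lL^{(l)}_{(N-l)/2}(x_1^2+x_2^2)\,e^{-|x|^2/2}\]
are independent eigenfunctions of $\HH$ with eigenvalue $2N+n$. They span a
space of dimension at least $N/4-1$. In this space, vanishing to order
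$N^{1/3}$ at a point imposes $O(N^{2/3})$ linear conditions. For large $N$, it
therefore contains a function $f$ with $\|f\|=1$ that vanishes to order at
least $N/2$ at the origin, and to order at least $N^{1/3}$ at each $y_k$ with
$|y_k|\le2N$.

Applying \eqref{meh2} to $f=e^{2N+n}e^{-\HH}f$ shows that $|f|\le e^{CN}$ within
distance $\sqrt N$ of $\R^n$. By the Schwarz lemma, on the $k$-th ball we have
\[
|f|\le\begin{cases}
e^{CN}(2/\log N)^{N/2}&\text{if }|y_k|\le\sqrt N/\log N,\\
\exp\big(CN-N^{13/12}(\log N)^{-3/2}\big)&\text{if }\sqrt N/\log N<|y_k|\le2N .
\end{cases}
\]
The remaining balls are handled by \eqref{tail}. Thus
$N^{-1}\log\|f\|_\omega\to-\infty$. Since $e^{-t\HH}f=e^{-t(2N+n)}f$, the
estimate \eqref{obs} fails for every $T$. \qed

\section{Appendix}

\subsection{Polynomial inequalities}
Let $B=B(x,r)$, let $E\subset B$ have positive measure, and let $p\in\PP_m$
with $m\ge1$. The Remez inequality of Brudnyi and Ganzburg \cite{BG} states that
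\begin{equation}\label{remez}
\sup_B|p|\le(4n|B|/|E|)^m\sup_E|p| .
\end{equation}
Complex polynomials reduce to real ones by considering $\re(e^{i\theta}p)$.
Since $|p|^2\le2|E|^{-1}\|p\|_E^2$ on at least half of $E$, it follows that
\begin{equation}\label{remez2}
\sup_B|p|\le\sqrt2\,(8n|B|/|E|)^m|E|^{-1/2}\|p\|_E .
\end{equation}
We also have
\begin{equation}\label{growth}
|p(z)|\le\big(C\max(1,|z-x|/r)\big)^m\sup_B|p|,\qquad z\in\C^n .
\end{equation}
For $|z-x|\le r$, apply the one-dimensional Bernstein--Walsh inequality in each
variable, on a cube inscribed in $B$. The general case follows from the maximum
principle on complex lines through $x$.

\begin{lemma}\label{local}
Let $B=B(x,r)$ and $\cp_\eta(\omega;B)\ge\kappa>0$. For every entire function
$v$, every integer $k\ge1$ and every $M\ge2$,
\[
\sup_B|v|\le\kappa^{-k}(\eta|B|)^{-1/2}\|v\|_{\omega\cap B}
+2(\kappa M)^{-k}\sup_{|z-x|\le Mr}|v(z)| .
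\]
The last term can be omitted if $v\in\PP_k$.
\end{lemma}

\begin{proof}
Let $S$ be the last supremum, and let $p\in\PP_k$ be the Taylor polynomial of
$v$ at $x$. Cauchy's estimates on complex lines give $|v-p|\le M^{-k}S$ on $B$.
The subset $F$ of $\omega\cap B$ on which
$|v|^2>(\eta|B|)^{-1}\|v\|^2_{\omega\cap B}$ has measure at most $\eta|B|$.
Hence $\sup_B|p|\le\kappa^{-k}\sup_{(\omega\cap B)\setminus F}|p|$, and the
result follows.
\end{proof}

\subsection{Hermite functions}
\begin{lemma}\label{ladder}
The operators $x_j$ and $\partial_{x_j}$ map $\E_l$ into $\E_{l+1}$ with norm
at most $\sqrt{2l+2}$. If $h\in\E_d$, $d\ge1$ and $R^2\ge40nd$, then
\begin{equation}\label{tail}
\|h\|_{\{|x|\ge R\}}\le e^{-R^2/(40n)}\|h\| .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows by writing these operators in terms of creation and
annihilation operators, as in \cite{BJP,MPS}. It implies that
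$\||x|^{2k}h\|\le(2n(d+2k))^k\|h\|$. Take an integer $k$ between $R^2/(40n)$
and $R^2/(20n)$. Then $k\ge d$, and the left-hand side of \eqref{tail} is at
most $(6nk/R^2)^k\|h\|\le e^{-k}\|h\|$.
\end{proof}

\subsection{Mehler's kernel and subordination}
For $\re\tau>0$, Mehler's formula gives the kernel of $e^{-\tau\HH}$ as
\[
\KK_\tau(z,y)=(2\pi\sinh2\tau)^{-n/2}
\exp\Big(-\frac{\coth\tau}4(z-y)^2-\frac{\tanh\tau}4(z+y)^2\Big),
\]
where $z^2=\sum z_j^2$. It is entire in $z$.

\begin{lemma}
Let $x,y\in\R^n$, and let $z\in\C^n$ with $|z-x|\le\varrho$. For $0<t\le1$ and
$h\in L^2(\R^n)$,
\begin{equation}\label{meh1}
|e^{-t\HH}h(z)|\le Ce^{-t|x|^2+5t^3|x|^2+2\varrho^2/t}
\min\big(\MM h(x),\,t^{-n/4}\|h\|\big).
\end{equation}
For $\tau\ne0$ with $|\arg\tau|\le\pi/4$,
\begin{equation}\label{meh2}
|\KK_\tau(z,y)|\le C|\tau|^{-n/2}
\exp\big((1+|\tau|^{-1})(C\varrho^2-c|x-y|^2)\big).
\end{equation}
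For $\tau>0$,
\begin{equation}\label{meh3}
0<\KK_\tau(x,y)\le(4\pi\tau)^{-n/2}e^{-|x-y|^2/(8\tau)}e^{-|x-y||y|/6}.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\re(z-y)^2\ge\tfrac12|x-y|^2-\varrho^2,\qquad
\re(z+y)^2\ge4|x|^2-4|x|(|x-y|+\varrho)-\varrho^2 .
\]
Write $\theta=\tanh t$. Then
\[
\theta|x||x-y|\le\frac{|x-y|^2}{16\theta}+4\theta^3|x|^2,\qquad
\theta|x|\varrho\le\frac{\theta^3|x|^2}2+\frac{\varrho^2}{2\theta}.
\]
So the real part of the exponent of $\KK_t(z,y)$ is at most
\[-\frac{|x-y|^2}{16\theta}+\frac{\varrho^2}\theta-\theta|x|^2+\frac92\theta^3|x|^2 .\]
As $t/2\le t-t^3/3\le\theta\le t$, we obtain \eqref{meh1} by integrating
against $|h(y)|$.

For $|\arg\tau|\le\pi/4$, we have $|\sinh2\tau|\ge c|\tau|$,
$|\tanh\tau|\asymp\min(1,|\tau|)$ and $|\arg\tanh\tau|\le\pi/4$. If
$|\arg a|\le\pi/4$, $\xi\in\R^n$ and $|\zeta|\le\varrho$, then
$\re(a(\xi+\zeta)^2)\ge|a|(c|\xi|^2-C\varrho^2)$. Applying this with
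$a=\coth\tau$ and $a=\tanh\tau$ gives \eqref{meh2}.

For \eqref{meh3}, use $|x-y|^2+|x+y|^2\ge2|y|^2$. With $\theta=\tanh\tau$, the
exponent is at most
\[
-\frac{|x-y|^2}{8\theta}-\frac{|x-y|^2}{16\theta}-\frac{\theta|y|^2}8
\le-\frac{|x-y|^2}{8\tau}-\frac{|x-y||y|}6 . \qedhere
\]
\end{proof}

For $t>0$, there is a probability measure $\mu_t$ on $(0,\infty)$ such that
\begin{equation}\label{sub}
e^{-t\nu^s}=\int_0^\infty e^{-\tau\nu}\,d\mu_t(\tau),\qquad \re\nu>0 .
\end{equation}
It is the one-sided stable law if $s<1$, see \cite{SSV}, and the Dirac mass at
$t$ if $s=1$.

\begin{lemma}\label{frac}
Let $\frac12<s\le1$, $\alpha=1/(2s-1)$, $0<|\vartheta|\le1$ and
$|\arg\vartheta|\le\pi/8$. The kernel of $e^{-\vartheta\HH^s}$ is entire in its
first variable. For $x,y\in\R^n$, $\varrho\ge1$ and $|z-x|\le\varrho$, its
modulus at $(z,y)$ is at most
\[
\exp\big(C(\varrho^{2s}/|\vartheta|)^\alpha-c_\vartheta|x-y|^2\big),
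\]
where $c_\vartheta=c$ if $s<1$, and $c_\vartheta=c/|\vartheta|$ if $s=1$.
\end{lemma}

\begin{proof}
For $s=1$ this follows from \eqref{meh2}. Let $s<1$, $t=|\vartheta|$ and
$\zeta=e^{i(\arg\vartheta)/s}$, so that $|\arg\zeta|\le\pi/4$. By \eqref{sub},
the kernel is $\int\KK_{\zeta\tau}(z,y)\,d\mu_t(\tau)$. By \eqref{meh2}, the
integrand is bounded by $e^{Q+Q/\tau-c|x-y|^2}$, where $Q=C\varrho^2$. Markov's
inequality and \eqref{sub} with $\nu=2Qv^2$ give
\[
\mu_t(\{1/\tau\ge v\})\le\exp\big(2Qv-t(2Qv^2)^s\big)\le e^{-2Qv}
\qquad\text{for }v\ge v_0=(4Q^{1-s}/t)^\alpha .
\]
Hence $\int e^{Q/\tau}d\mu_t\le2e^{Qv_0}$. It remains to note that
$Qv_0=C(\varrho^{2s}/t)^\alpha$ and $\varrho^2\le(\varrho^{2s}/t)^\alpha$.
\end{proof}

\end{document}
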